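\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}

\title{The worst-case type I error in sequential monitoring\\ of response-adaptive randomized clinical trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A response-adaptive trial can be monitored with the usual boundaries when its allocation rule is stable or depends on the responses only through the treatment difference. Many multi-arm rules have neither property. In this paper, we study the ordinary Wald test under \emph{every} allocation rule. We prove that, at a look with prescribed information and critical value $z$, the largest asymptotic type I error over all rules lies between $\frac12e^{-z^2/2}$ and $\frac12e^{-z^2/2}+1-\Phi(z)$. Thus unrestricted adaptation costs one degree of freedom of a chi-square law. We obtain corresponding bounds for group sequential and continuous monitoring, sharp to first order as the level tends to zero, for any number of arms and any responses with finite variance. The bounds follow from an exact formula for the law of the Wald statistic under an arbitrary rule. Further, we show that a loss of this order cannot be avoided by any other test, even one that knows the rule. Finally, for normal responses and a control group of fixed size, we prove that the uncorrected one-sided $z$-test is valid in finite samples under all monotone rules, which include several rules in common use.
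\end{abstract}

\section{Introduction}

A clinical trial should reach a reliable conclusion early and should give as few patients as possible an inferior treatment. Sequential monitoring [Jennison and Turnbull (2000)] serves the first aim, and response-adaptive randomization [Hu and Rosenberger (2006)] serves the second. Before the two are used together, one has to know what the allocation rule does to the type I error of the monitoring procedure.

Two kinds of rule are known to be harmless. Zhu and Hu (2010) proved that the sequential Wald statistics have the canonical Brownian limit under the doubly adaptive biased coin design of Hu and Zhang (2004), and they conjectured that its simple information time carries over to most procedures. Their argument uses the convergence of the allocation proportions. Later work treats further designs whose sample sizes stabilize; see, for example, Liu and Coad (2023), Yang, Yan and Jiang (2026) and Yan and Zhong (2026). The second kind goes back to Robbins and Siegmund (1974) and Jennison and Turnbull (2001). For two normal populations, the canonical law holds in information time if the rule depends on the responses only through the estimated difference.

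Many trials fall outside both classes. Thompson sampling does not stabilize when treatments are tied. In a multi-arm trial, the allocation between one treatment and the control may depend on how both compare with the other arms, and so on their common mean. A monitoring board may also change the allocation in a way that no protocol describes. Robertson and Wason (2019) gave a rule under which the simulated error of the $z$-test is double its level, and they stressed that simulation provides no guarantee.

The available remedies change the analysis. One can reweight the observations [Robertson and Wason (2019), Hadad et al.\ (2021)], or use time-uniform thresholds that contain iterated logarithms of the sample sizes [Kaufmann and Koolen (2021)]; Bibaut and Kallus (2024) survey both approaches. The work closest to ours keeps the usual statistic and computes its worst case. Proschan and Hunsberger (1995) showed that one data-dependent change of the sample size can raise the error to $1-\Phi(z)+\frac14e^{-z^2/2}$. Graf and Bauer (2011) and Graf et al.\ (2014) also allowed the allocation to change at one interim look. To our knowledge, the worst case has been unknown when the allocation may change after every patient.

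This problem is difficult because (1) the sample sizes need not have any limit law; and (2) a fully sequential rule is a control process, so its worst case cannot be found by maximizing a conditional error at one look. We overcome these difficulties by (i) representing every rule as a nonanticipating path in the time plane of two Brownian motions; and (ii) expanding the test statistic along a curve of constant information, instead of along the path. The second-order terms of this expansion cancel, and the rule enters the remaining term only through an indicator.

In this paper, we use this formula to determine the worst-case error at one look, up to an additive term equal to the nominal level. We then find its first-order behavior for group sequential boundaries and for continuous monitoring. For example, the critical value $2.55$ gives asymptotic one-sided level $0.025$ under every rule, and no value below $2.44$ does. We also show that the loss is not a defect of the Wald statistic, and that monotone rules with a fixed control group need no correction at all.

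Section \ref{sec2} gives the framework, the main results and examples. Section \ref{sec3} reports critical values, and Section \ref{sec4} contains concluding remarks. All proofs are in the Appendix.

\section{Sequential monitoring under arbitrary allocation rules}\label{sec2}

\subsection{Notation and framework}

We compare treatments 1 and 2 in a trial that may have any number of other arms. For $j=1,2$, let $X_{j1},X_{j2},\ldots$ be the responses of the successive patients on treatment $j$. They are i.i.d.\ vectors in $\mathbb R^d$ with mean $\theta_j$, and the two sequences are independent. Let $\G$ be a $\sigma$-field, independent of both sequences, that contains the randomization variables and the responses on all other arms.

A \emph{design} is any rule that, at each stage, assigns a patient to treatment 1, assigns a patient to treatment 2, or ends the trial. The decision is a measurable function of $\G$ and of the responses observed so far. We require only that the trial end almost surely. In particular, the design may be deterministic, may starve an arm, and may be unknown to the analyst.

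The parameter of interest is $\Delta=h(\theta_1)-h(\theta_2)$, for a measurable real function $h$. Let $\bar X_j(a)$ be the mean of the first $a$ responses on treatment $j$, and let $\hat\theta_j(a)$ and $\hat\sigma_j^2(a)$ be estimators based on these responses. We need two conditions, and neither involves the design.

\medskip
(A1) $\EE\|X_{j1}\|^2<\infty$, $h$ is differentiable at $\theta_j$, and $\sigma_j^2=\operatorname{Var}(\nabla h(\theta_j)\cdot X_{j1})>0$.

(A2) Almost surely, $\hat\theta_j(a)=\bar X_j(a)+O(1/a)$, $0<\hat\sigma_j^2(a)<\infty$ for all $a\ge1$, and $\hat\sigma_j^2(a)\to\sigma_j^2$.
\medskip

At a stage with sample sizes $N_1,N_2\geq1$, the observed information, the information share of treatment 1 and the Wald statistic are
\[
\hat I=\Bigl(\frac{\hat\sigma_1^2}{N_1}+\frac{\hat\sigma_2^2}{N_2}\Bigr)^{-1},\qquad
\hat\rho=\frac{N_1/\hat\sigma_1^2}{N_1/\hat\sigma_1^2+N_2/\hat\sigma_2^2},\qquad
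Z=\sqrt{\hat I}\,\{h(\hat\theta_1)-h(\hat\theta_2)-\Delta\}.
\]
We put $\hat I=0$ if $N_1N_2=0$. Under $H_0\colon\Delta\le0$, the usual uncentered statistic is at most $Z$. Hence upper tail bounds for $Z$ are bounds on the type I error, and they also give confidence bounds.

Let $n$ be the planned maximal information. The \emph{look at information time} $t$ takes place at the first stage with $\hat I\ge nt$, and $Z_t,\hat\rho_t$ denote the values at that stage. If the trial ends earlier, there is no rejection at this look.

Protocols often limit the allocation ratio. We therefore fix $R=[r_0,r_1]\subset[0,1]$ with $r_0<r_1$, and permit rejection only when $\hat\rho\in R$. The choice $R=[0,1]$ imposes no restriction. With $\Pb=1-\Phi$, define
\begin{equation}\label{psi}
\kappa_R=\frac{\arcsin\sqrt{r_1}-\arcsin\sqrt{r_0}}{\pi},\qquad
\Psi_R(z)=\Pb(z)+\kappa_R\,e^{-z^2/2}.
\end{equation}
For $R=[0,1]$ we have $\kappa_R=\frac12$, and $\Psi_R(z)=\frac12\PP(\chi^2_1\ge z^2)+\frac12\PP(\chi^2_2\ge z^2)$ for $z>0$.

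\subsection{Main results}

In the first theorem, each supremum is over all designs and is taken separately for each $n$.

\begin{theorem}\label{main}
Assume \textup{(A1)} and \textup{(A2)}.

\textup{(i)} For $0<t_1<\cdots<t_K\le1$ and $z_1,\ldots,z_K>0$, let
\[
\alpha_n=\sup\PP\bigl(Z_{t_k}\ge z_k\text{ and }\hat\rho_{t_k}\in R\text{ for some }k\bigr).
\]
Then
\begin{equation}\label{group}
\kappa_R\max_k e^{-z_k^2/2}\le\liminf_{n\to\infty}\alpha_n\le\limsup_{n\to\infty}\alpha_n\le\sum_{k=1}^K\Psi_R(z_k).
\end{equation}
Moreover, for fixed $t_1,\ldots,t_K$ and $\min_kz_k\to\infty$, both limits equal $(1+o(1))\,\kappa_R\sum_ke^{-z_k^2/2}$.

\textup{(ii)} For $c>0$, let
\[
\alpha_n'=\sup\PP\Bigl(\text{at some stage }0<\hat I\le n,\ \hat\rho\in R\text{ and }Z\ge c\sqrt{n/\hat I}\Bigr).
\]
Then
\begin{equation}\label{cont}
2\kappa_Re^{-c^2/2}\le\liminf_{n\to\infty}\alpha_n'\le\limsup_{n\to\infty}\alpha_n'\le2\kappa_Re^{-c^2/2}+2\Pb(c).
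\end{equation}
\end{theorem}

For $K=1$, and in (ii), the gap between the two bounds is exactly the error that the boundary has under fixed allocation. This gap is of smaller order than the bounds as the level tends to zero.

Part (i) gives an error spending method for all designs. Take a spending function $\alpha(t)$ [Lan and DeMets (1983)] and solve $\Psi_R(z_k)=\alpha(t_k)-\alpha(t_{k-1})$, with $t_0=0$. Part (ii) concerns the boundary of O'Brien and Fleming (1979). It covers all stages at once, so the looks may be taken at calendar times or at times chosen from the data. Two-sided tests follow by symmetry and a union bound.

\begin{remark}
The use of observed information is essential. Suppose instead that a fixed critical value $z$ is applied after a fixed number of patients. A design can sample treatment 1 until its studentized estimation error exceeds $z+1$, and then give all remaining patients treatment 2. By the law of the iterated logarithm, the error tends to one. Theorem \ref{main} shows that fixing the information removes this effect, although each sample size remains free.
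\end{remark}

The theorem rests on an exact formula in the limiting model. Let $W_1,W_2$ be independent standard Brownian motions, independent of $\G$. Let $\F(a,b)$ be generated by $\G$, by $W_1$ on $[0,a]$ and by $W_2$ on $[0,b]$. An \emph{allocation path} is a continuous random curve $(A_s,B_s)_{s\ge0}$ with nonnegative nondecreasing coordinates and $A_s+B_s=s$, which has the following property. For all $a,b>0$, the curve stopped when first $A_s=a$ or $B_s=b$ is $\F(a,b)$-measurable. This is a version of the optional increasing paths of Walsh (1981). Put
\[
I(a,b)=\frac{ab}{a+b},\qquad \rho(a,b)=\frac a{a+b},\qquad
S(a,b)=I(a,b)\Bigl\{\frac{W_1(a)}a-\frac{W_2(b)}b\Bigr\}.
\]
The point with information $1$ and share $p$ is $(1/(1-p),1/p)$. The Wald statistic and the score for the common mean at this point are
\[
Z(p)=(1-p)W_1\Bigl(\frac1{1-p}\Bigr)-pW_2\Bigl(\frac1p\Bigr),\qquad
T(p)=W_1\Bigl(\frac1{1-p}\Bigr)+W_2\Bigl(\frac1p\Bigr).
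\]
The process $Z(p)$ extends continuously to $[0,1]$. Below, $\xi$ is a standard normal variable.

\begin{theorem}\label{exact}
Let an allocation path reach information $1$ almost surely, with share $\rho^*$, and let $\rho_R^*$ be the point of $R$ nearest to $\rho^*$. If $f$ is bounded and has three bounded continuous derivatives, then
\begin{equation}\label{formula}
\EE f(Z(\rho_R^*))=\EE f(\xi)-\int_R\EE\bigl[\ind\{\rho^*>p\}\,f'(Z(p))\,T(p)\bigr]\,dp .
\end{equation}
Consequently, for every real $z$,
\begin{equation}\label{tail}
\bigl|\PP(Z(\rho_R^*)\ge z)-\Pb(z)\bigr|\le\kappa_Re^{-z^2/2},\qquad
\PP(Z(\rho^*)\ge z,\ \rho^*\in R)\le\Psi_R(z).
\end{equation}
\end{theorem}

\begin{remark}
The formula identifies the source of the error. It is the dependence of the allocation on the score $T$ for the common mean. If a common shift of both means leaves the rule unchanged, the integral vanishes, and we recover the one-look form of the result of Robbins and Siegmund (1974). Corrections for adaptive designs that involve derivatives in the parameter also appear in the asymptotic expansions of Woodroofe (1989). The bound $\Psi_R$ has the shape of the bound of Davies (1977) for the maximum of a smooth Gaussian process. Here $Z(p)$ is nowhere differentiable, and nonanticipation takes the place of smoothness.
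\end{remark}

One may ask whether a different statistic would avoid the loss. To answer this, suppose that we observe $X_j(s)=\mu_js+W_j(s)$, $j=1,2$, along the path until the information is $1$. If the path is nonrandom and $\mu_1-\mu_2=\delta$, the Wald test with critical value $z=\delta-\Phi^{-1}(\beta)$ has power $\beta$. Its size is $\Pb(z)$, which is of order $e^{-z^2/2}/z$.

\begin{theorem}\label{nofree}
For each $\beta\in(0,1)$ there is $C_\beta>0$ with the following property. For all sufficiently large $\delta$, there is a two-stage design, with final share in $[\frac18,\frac78]$, under which every test that has power at least $\beta$ whenever $\mu_1-\mu_2=\delta$ satisfies
\[
\PP_{\mu_1=\mu_2=0}(\text{reject})\ge C_\beta\,e^{-z^2/2},\qquad z=\delta-\Phi^{-1}(\beta).
\]
The test may use all the data and may depend on the design.
\end{theorem}

Thus inflation by a factor of order $z$ is a property of the design, and reweighting cannot remove it without a loss of power.

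The least favorable designs in Theorem \ref{main} stop sampling a treatment once it looks good. Practical rules do the opposite, and our last result shows that this protects the level. Let treatment 2 be a control with a fixed number $m\geq1$ of patients at the analysis, and let $N_1$ be bounded and at least $1$. We call the design \emph{monotone} if, with the variables in $\G$ held fixed, $N_1$ does not decrease when

\medskip
(M1) a positive constant is added to all responses on treatment 1; or

(M2) the same positive constant is added to all responses on treatments 1 and 2.

\begin{theorem}\label{mono}
Let $X_{ji}\sim N(\mu_j,\sigma_j^2)$, and let the design be monotone. Then, for all parameter values and all real $z$,
\[
\PP\biggl(\frac{\bar X_1(N_1)-\bar X_2(m)-(\mu_1-\mu_2)}{\sqrt{\sigma_1^2/N_1+\sigma_2^2/m}}\ge z\biggr)\le\Pb(z).
\]
\end{theorem}

This is a finite-sample statement, and the information is not fixed. Under related monotonicity conditions, Nie et al.\ (2018) and Shin, Ramdas and Rinaldo (2019) proved that sample means are biased downward. Theorem \ref{mono} bounds the whole distribution of the two-sample statistic. With known variances, if the design is monotone for each experimental arm, the procedure of Holm (1979) applied to the uncorrected $z$-tests controls the familywise error strongly. With several interim analyses, the error is at most the sum of the nominal levels.

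\subsection{Examples}

The first example illustrates Theorem \ref{main}, and the other two illustrate Theorem \ref{mono}.

\begin{example}[Binary or continuous responses]
Take $h(\theta)=\theta$. For binary responses with success probabilities in $(0,1)$, use $\hat\theta_j(a)=(\sum_{i\le a}X_{ji}+\frac12)/(a+1)$ and $\hat\sigma_j^2=\hat\theta_j(1-\hat\theta_j)$. For continuous responses with finite variance, use the sample mean, and add $1/a$ to the empirical variance. Conditions (A1) and (A2) hold. If $L$ treatments are compared with a shared control, we monitor each comparison in its own information time at level $\alpha/L$. The asymptotic familywise error is then at most $\alpha$ under Thompson sampling, urn models, arm dropping, and unplanned changes of the allocation.
\end{example}

In the next two examples, the total sample size and the positions of the control patients are fixed, and every arm starts with at least one patient.

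\begin{example}[Two experimental treatments]
Suppose that each experimental patient receives treatment 1 with a probability that depends on the current sample sizes and sample means. Suppose that this probability does not decrease under the shifts in (M1) and (M2). Run the original and the shifted trial with the same uniform variables. Whenever their sample sizes agree, the shifted trial chooses treatment 1 if the original one does. Its count therefore never falls behind, and the design is monotone.

This covers the rule of Thompson (1933) and its power transforms, with independent normal priors. One such rule was found to be conservative in the simulations of Robertson and Wason (2019), and Theorem \ref{mono} proves that it must be. It also covers weights given by powers of the posterior probability of beating the control, as in Trippa et al.\ (2012), with flat priors.
\end{example}

\begin{example}[Any number of experimental treatments]
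Let each experimental arm have a score that depends only on its own responses and does not decrease when they are all shifted upward. The control is not used, so (M2) reduces to (M1).

First, let the arm with the largest score be chosen, with ties broken in a fixed order. This includes the Gittins index and fixed-horizon upper confidence bounds. Before treatment 1 receives its $(a+1)$st patient, each other arm is sampled exactly until its score first ranks below the smallest score that treatment 1 has had up to its $a$th response. Raising the scores of treatment 1 can only make this happen earlier, so the design is monotone.

Second, let the scores be positive and let the probabilities be proportional to them. This includes the multi-arm biased coin with probabilities proportional to $\pi_j^{1+\gamma}/N_j^\gamma$, $\gamma\ge0$, if the target $\pi_j$ is proportional to an increasing function of the $j$th sample mean. Represent the rule by independent exponential clocks whose rates are the scores. The shift advances every arrival of treatment 1 and leaves the other clocks unchanged, so this design is monotone too.
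\end{example}

\section{Critical values}\label{sec3}

Table \ref{tab} evaluates the upper bounds of Theorem \ref{main} at the one-sided level $0.025$. The entries come from (\ref{psi}) and involve no simulation.

\begin{table}[h]
\centering
\caption{Error bounds and critical values valid for all designs}\label{tab}
\medskip
\begin{tabular}{lcccc}
\hline
Range $R$ & $\kappa_R$ & Error bound at $1.96$ & One look, $z$ & Continuous, $c$\\
\hline
Fixed allocation & $0$ & $0.025$ & $1.96$ & $2.24$\\
$[1/3,2/3]$ & $0.108$ & $0.041$ & $2.18$ & $2.46$\\
$[1/4,3/4]$ & $0.167$ & $0.049$ & $2.26$ & $2.53$\\
$[0,1]$ & $0.500$ & $0.098$ & $2.55$ & $2.80$\\
\hline
\end{tabular}
\end{table}

The last row is close to the truth. By the lower bounds, the worst-case error at $1.96$ is at least $0.073$, and valid critical values must satisfy $z>2.44$ and $c>2.71$. The other rows show that a cap on the allocation removes much of the cost.

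Zhu and Hu (2010) used looks at $t=0.2,0.5,1$, with the O'Brien--Fleming-like boundaries $(4.877,2.963,1.969)$ for the two-sided level $0.05$. By (\ref{group}), the boundaries $(5.27,3.47,2.57)$ at these information times keep that level asymptotically under every design.

\section{Concluding remarks}\label{sec4}

We have shown that the ordinary Wald statistic can be used to monitor any response-adaptive trial. When the looks are timed by observed information, the worst that the allocation can do is described by a chi-square law with two degrees of freedom. No test avoids a loss of this order, while monotone rules with a fixed control group cause no inflation.

Some questions remain. Theorem \ref{main} locates the worst case between two explicit bounds, but does not give its exact value. It is asymptotic for fixed response distributions and does not allow time trends. Theorem \ref{nofree} gives the order of the loss for general tests, but not the constant. Theorem \ref{mono} concerns one-sided tests with known variances, and we have not shown that Thompson sampling with three or more experimental arms is conservative. For that rule, the guarantee is the one in Theorem \ref{main}.

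\appendix
\section{Appendix: Proofs}

We first prove the exact formula and then transfer it to the trial. By time inversion, $V_j(u)=uW_j(1/u)$, with $V_j(0)=0$, are independent standard Brownian motions. Hence $Z(p)=V_1(1-p)-V_2(p)$ is standard normal for every $p\in[0,1]$.

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\varepsilon=(r_1-r_0)/m$ and $p_i=r_0+i\varepsilon$ for $0\le i\le m$. For $0\le i<m$, put
\[
a_i=\frac1{1-p_i},\qquad b_i=\frac1{p_{i+1}},\qquad \F_i=\F(a_i,b_i).
\]
Let $H_i$ be the indicator that the path reaches $A=a_i$ no later than it reaches $B=b_i$. Then $H_i$ is $\F_i$-measurable. Since $a_i$ increases and $b_i$ decreases, $H_0\ge H_1\ge\cdots\ge H_{m-1}$.

We have $1/a_i+1/b_i=1+\varepsilon$, so the path meets one of these two lines before its information is $1$. Thus $H_i=1$ implies $\rho^*\ge p_i$, and $H_i=0$ implies $\rho^*\le p_{i+1}$. With $J=\sum_iH_i$, it follows that $|p_J-\rho_R^*|\le\varepsilon$. Also
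\begin{equation}\label{tele}
f(Z(p_J))=f(Z(r_0))+\sum_{i=0}^{m-1}H_i\{f(Z(p_{i+1}))-f(Z(p_i))\}.
\end{equation}

We expand both terms of the $i$th difference around $C_i=V_1(1-p_i)-V_2(p_{i+1})$, which is $\F_i$-measurable. The increments
\[
Z(p_{i+1})-C_i=V_1(1-p_{i+1})-V_1(1-p_i),\qquad Z(p_i)-C_i=V_2(p_{i+1})-V_2(p_i)
\]
are both $N(0,\varepsilon)$. Given $\F_i$, they are Brownian bridge increments. The first has mean $-\varepsilon W_1(a_i)$ and variance $\varepsilon-\varepsilon^2a_i$. The second has mean $\varepsilon W_2(b_i)$ and variance $\varepsilon-\varepsilon^2b_i$. In Taylor's formula, the two terms $\frac12\varepsilon f''(C_i)$ cancel. With $T_i=W_1(a_i)+W_2(b_i)$, we obtain
\[
\EE[f(Z(p_{i+1}))-f(Z(p_i))\mid\F_i]=-\varepsilon f'(C_i)T_i+D_i,\qquad
\EE|D_i|\le C\{\varepsilon^2(a_i+b_i)+\varepsilon^{3/2}\},
\]
where $C$ depends only on $f$. Since $a_i\le1/\{(m-i)\varepsilon\}$ and $b_i\le1/\{(i+1)\varepsilon\}$, we have $\sum_i\EE|D_i|=O(\varepsilon\log m+\varepsilon^{1/2})$. Taking expectations in (\ref{tele}) gives
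\[
\EE f(Z(p_J))=\EE f(\xi)-\varepsilon\sum_i\EE[H_if'(C_i)T_i]+o(1).
\]

The left side tends to $\EE f(Z(\rho^*_R))$ by continuity. Fix $p\in(r_0,r_1)$ with $\PP(\rho^*=p)=0$, and choose $i$ with $p_i\le p<p_{i+1}$. Then $H_if'(C_i)T_i\to\ind\{\rho^*>p\}f'(Z(p))T(p)$ almost surely. Moreover,
\[
\EE T_i^2=a_i+b_i\le\frac1{p(1-p)}.
\]
So the convergence holds in $L^1$, and the expectations are dominated by a multiple of the integrable function $\{p(1-p)\}^{-1/2}$. This proves (\ref{formula}).

The variables $Z(p)$ and $T(p)$ are jointly normal and uncorrelated, and $T(p)$ has variance $1/\{p(1-p)\}$. Hence the positive and negative parts of $f'(Z(p))T(p)$ both have mean $\EE|f'(\xi)|/\sqrt{2\pi p(1-p)}$. This bounds the absolute value of the integrand in (\ref{formula}). As $\int_R\{p(1-p)\}^{-1/2}dp=2\pi\kappa_R$, we get
\[
|\EE f(Z(\rho_R^*))-\EE f(\xi)|\le\sqrt{2\pi}\,\kappa_R\,\EE|f'(\xi)|.
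\]
Approximate $\ind_{[z,\infty)}$ from above by smooth nondecreasing functions. Then $\sqrt{2\pi}\,\EE f'(\xi)\to e^{-z^2/2}$, which gives the first inequality in (\ref{tail}). The second follows because $\rho^*_R=\rho^*$ on $\{\rho^*\in R\}$.
\end{proof}

By Brownian scaling, (\ref{tail}) also holds for $S/\sqrt t$ at the point where a path reaches information $t$. We shall use one more fact. On a ray from the origin, the share $\rho$ is constant and
\begin{equation}\label{ray}
S(a,b)=(1-\rho)W_1(a)-\rho W_2(b).
\end{equation}
So along a ray, $S$ is a driftless standard Brownian motion in the time $I(a,b)$.

Next we embed the trial. Put $\zeta_{ji}=\nabla h(\theta_j)\cdot(X_{ji}-\theta_j)/\sigma_j^2$. We use Skorokhod's embedding theorem [see Hall and Heyde (1980)], with independent auxiliary randomization. It provides independent Brownian motions $\tilde W_j$ and stopping times $0=\tau_{j0}\le\tau_{j1}\le\cdots$, with i.i.d.\ increments of mean $1/\sigma_j^2$, such that
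\[
\tilde W_j(\tau_{ja})=\sum_{i\le a}\zeta_{ji}.
\]
We generate $X_{ji}$ from its conditional law given $\zeta_{ji}$, using a further independent uniform variable. In the definition of $\F(a,b)$, we add all auxiliary variables to $\G$.

Set $W_j(s)=\tilde W_j(ns)/\sqrt n$, and associate with the sample sizes $(N_1,N_2)$ the point $(A,B)=(\tau_{1N_1},\tau_{2N_2})/n$. Join the successive points of a design by horizontal and vertical segments, and continue parallel to the diagonal after the trial ends. Each decision depends only on $\G$ and on the parts of $W_1,W_2$ already traversed. The result is therefore an allocation path, and it reaches every information level.

\begin{lemma}\label{embed}
Assume \textup{(A1)} and \textup{(A2)}, and fix $0<\varepsilon<M$.

\textup{(a)} The supremum of
\[
|\hat I/n-I(A,B)|+|\hat\rho-\rho(A,B)|+\bigl|Z-S(A,B)/\sqrt{I(A,B)}\bigr|
\]
over all $(N_1,N_2)$ with $\varepsilon n\le\hat I\le Mn$ tends to zero in probability.

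\textup{(b)} If the look at time $t>0$ occurs, then $\hat I/n=t+o_P(1)$ at that look, uniformly over designs.

\textup{(c)} For every $c>0$, let $E_{n,\varepsilon}$ be the event that $|Z|\sqrt{\hat I/n}\ge c$ for some $(N_1,N_2)$ with $0<\hat I\le\varepsilon n$. Then $\lim_{\varepsilon\to0}\limsup_n\PP(E_{n,\varepsilon})=0$.
\end{lemma}

\begin{proof}
Write $e_j(a)=h(\hat\theta_j(a))-h(\theta_j)$. Kolmogorov's inequality for $a\le m$, and the maximal inequality for the reverse martingale $\bar X_j(a)$ for $a\ge m$, give
\begin{equation}\label{max}
\sup_a\min(a,m)\,\|\bar X_j(a)-\theta_j\|=O_P(\sqrt m),\qquad m\to\infty.
\end{equation}
By (A1), (A2) and the strong law, almost surely,
\begin{equation}\label{lin}
e_j(a)=\sigma_j^2\tilde W_j(\tau_{ja})/a+o(\|\bar X_j(a)-\theta_j\|)+O(1/a),\qquad \sigma_j^2\tau_{ja}/a\to1 .
\end{equation}
In particular, (\ref{max}) holds with $|e_j(a)|$ in place of the norm. Also $v_j=\inf_a\hat\sigma_j^2(a)>0$ almost surely, and $\hat I\le N_j/v_j$. Hence, when $\hat I\le\varepsilon n$,
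\[
|Z|\sqrt{\hat I/n}\le n^{-1/2}\sum_j\min(\varepsilon n,N_j/v_j)\,|e_j(N_j)|,
\]
and (c) follows from (\ref{max}) with $m=\varepsilon n$.

If $\hat I\ge\varepsilon n$, then $N_j\ge\varepsilon nv_j$ for both $j$. Uniformly over such pairs, we therefore have $N_1/(n\hat\sigma_1^2)=A(1+o(1))$ and $N_2/(n\hat\sigma_2^2)=B(1+o(1))$. By (\ref{max}) and (\ref{lin}), also
\[
\sqrt n\,e_1(N_1)=W_1(A)/A+o_P(1),\qquad \sqrt n\,e_2(N_2)=W_2(B)/B+o_P(1),
\]
where we used that $\sup_{s\ge\varepsilon/2}|W_j(s)/s|$ is tight. This proves (a). Finally, both sample sizes are large at the look, so its last patient changes $\hat I$ by a factor $1+o(1)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R^\eta$ be the closed $\eta$-neighborhood of $R$ in $[0,1]$.

\emph{Upper bound in} (i). Suppose that the look at time $t$ occurs at the point $(A,B)$. Let $(A^*,B^*)$ be the point where the allocation path has information $t$. The two points are ordered coordinatewise, so by Lemma \ref{embed},
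\[
|1/A-1/A^*|+|1/B-1/B^*|=|1/I(A,B)-1/t|=o_P(1).
\]
Now $S/\sqrt I=\sqrt I\,\{V_1(1/A)-V_2(1/B)\}$ and $\rho=I/B$, and $V_1,V_2$ are uniformly continuous on $[0,2/t]$. Thus
\[
Z_t=S(A^*,B^*)/\sqrt t+o_P(1),\qquad \hat\rho_t=\rho(A^*,B^*)+o_P(1),
\]
uniformly over designs. By (\ref{tail}), for every small $\eta>0$,
\[
\limsup_n\sup\PP(Z_t\ge z,\ \hat\rho_t\in R)\le\Psi_{R^\eta}(z-\eta).
\]
Let $\eta\to0$ and sum over the looks.

\emph{Upper bound in} (ii). By Lemma \ref{embed}(c), it suffices to consider crossings with $\hat I\ge\varepsilon n$. End the trial at the first such crossing. Let $E$ be the event that it occurs and that its embedded point satisfies $0<I<1+\eta$, $\rho\in R^\eta$ and $S\ge c-\eta$. By Lemma \ref{embed}(a), the probability of a crossing outside $E$ tends to zero, uniformly over designs.

On $E$, continue the path along the ray through its current point instead of parallel to the diagonal. This is again an allocation path. Apply the strong Markov property of $\tilde W_1,\tilde W_2$ at $\tau_{1a},\tau_{2b}$, on each event $\{N_1=a,N_2=b\}$. By (\ref{ray}), the increment of $S$ up to information $1+\eta$ is conditionally centered normal, and the share does not change. Hence
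\[
\tfrac12\PP(E)\le\Psi_{R^\eta}\bigl((c-\eta)/\sqrt{1+\eta}\bigr).
\]
Let $n\to\infty$, and then $\eta,\varepsilon\to0$.

\emph{Lower bounds.} Select looks whose levels $c_k=z_k\sqrt{t_k}$ increase, and use the following inverse sampling design, with one round for each selected look. In round $k$, sample treatment 1 until $\sum_i\zeta_{1i}\ge c_k\sqrt n$, and then treatment 2 until $\sum_i\zeta_{2i}\le-c_k\sqrt n$. If now $\hat I<nt_k$ and $\hat\rho\in R$, keep the ratio $N_1:N_2$ fixed, to within one patient, until the look at $t_k$, and stop. Otherwise go to the next round, and stop if there is none. The design is tuned to the true parameter, which is permitted in the supremum.

By Donsker's theorem, the values of $N_j/(n\sigma_j^2)$ at the ends of the rounds converge jointly in law to the first passage times $\nu_{1k}$ of $W_1$ to $c_k$ and $\nu_{2k}$ of $W_2$ to $-c_k$. The overshoots are $o_P(\sqrt n)$. Let $I_k$ and $\rho_k$ be the information and the share at $(\nu_{1k},\nu_{2k})$. By (\ref{ray}), $S=c_k$ at this point.

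The variables $c_k^2/\nu_{1k}$ and $c_k^2/\nu_{2k}$ are independent $\chi_1^2$. Thus their sum $c_k^2/I_k$ is $\chi_2^2$, and it is independent of $\rho_k$, which has the arcsine law. For $E_k=\{I_k<t_k,\ \rho_k\in R\}$ we obtain
\begin{equation}\label{Ek}
\PP(E_k)=2\kappa_Re^{-z_k^2/2}.
\end{equation}
After the first $E_k$ that occurs, the limiting path follows a ray. The value of $S$ at information $t_k$ then exceeds $c_k$ with conditional probability $\frac12$. By Donsker's theorem and Lemma \ref{embed},
\begin{equation}\label{low}
\liminf_n\alpha_n\ge\tfrac12\PP\Bigl(\bigcup_kE_k\Bigr).
\end{equation}
Selecting a single look gives the lower bound in (\ref{group}). For (\ref{cont}), use a single round with level $c'>c$. In the limit, the boundary is crossed at the end of this round whenever the information is below $1$ and the share is in $R$. This has probability $2\kappa_Re^{-c'^2/2}$, and we let $c'\downarrow c$.

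\emph{First-order sharpness.} Put $z=\min_kz_k\to\infty$. Since $\Pb(z_k)=o(e^{-z_k^2/2})$, the upper bound has the stated form. Fix $\eta>0$ with $(1+\eta)^2t_k<t_{k+1}$ for all $k<K$, and select the looks with $z_k\le(1+\eta)z$. The other looks contribute $o(e^{-z^2/2})$ to $\sum_ke^{-z_k^2/2}$. For selected $k<l$, we have $c_k/t_k>c_l/t_l$, and $c_l-c_k$ is at least a fixed positive multiple of $z$.

The function $I(a,b)$ is concave and homogeneous, hence superadditive. So $I_l\ge I_k+I'$, where $I'=I(\nu_{1l}-\nu_{1k},\nu_{2l}-\nu_{2k})$. Here $I'$ is independent of $I_k$, and $(c_l-c_k)^2/I'$ is $\chi^2_2$. On $E_k\cap E_l$,
\[
\frac{c_k^2}{I_k}+\frac{(c_l-c_k)^2}{I'}
\ge\min_{0<s\le t_k}\Bigl\{\frac{c_k^2}s+\frac{(c_l-c_k)^2}{t_l-s}\Bigr\}
=z_k^2+\frac{(c_l-c_k)^2}{t_l-t_k},
\]
because the convex function in braces has its minimum on $(0,t_l)$ at $c_kt_l/c_l>t_k$. The left side is $\chi_4^2$, and the right side is at least $(1+\eta')z^2$ for a fixed $\eta'>0$. Hence $\PP(E_k\cap E_l)=o(e^{-z^2/2})$. The result follows from (\ref{Ek}), (\ref{low}) and Bonferroni's inequality.
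\end{proof}

\begin{proof}[Proof of Theorem \ref{nofree}]
We use the standard change of measure to a mixture of alternatives [see Siegmund (1985)]. In the first stage, observe both processes up to time $1$. Let $p$ be the point of $[\frac18,\frac78]$ nearest to $\frac12-\{X_1(1)+X_2(1)\}/(2\delta)$. In the second stage, continue to $(a,b)=(1/(1-p),1/p)$. In this proof, write $Z=(1-p)X_1(a)-pX_2(b)$ and $T=X_1(a)+X_2(b)$.

The likelihood ratio of $(\mu_1,\mu_2)=(\delta(1-v),-\delta v)$ against $(0,0)$ is
\[
L_v=\exp\Bigl\{\delta Z-\frac{\delta^2}2+\delta(p-v)T-\frac{\delta^2(p-v)^2}{2p(1-p)}\Bigr\}.
\]
Let $Q$ be the joint law of $v$ and the data when $v$ is uniform on $[\frac14,\frac34]$, and let $L$ be the corresponding average of $L_v$. Extending the integral over $v$ to $\mathbb R$, and using $p(1-p)\le\frac14$, we get
\begin{equation}\label{L}
L\le\frac{\sqrt{2\pi}}\delta\exp\Bigl\{\delta Z-\frac{\delta^2}2+\frac{T^2}8\Bigr\}.
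\end{equation}

Under $Q$, there is a standard normal vector $g\in\mathbb R^4$, independent of $v$, such that $X_j(1)=\mu_j+g_j$ and
\[
X_1(a)=\mu_1a+g_1+\sqrt{a-1}\,g_3,\qquad X_2(b)=\mu_2b+g_2+\sqrt{b-1}\,g_4 .
\]
Then $|p-v|\le|g_1+g_2|/(2\delta)$. The drift part of $T$ equals $\delta(p-v)/\{p(1-p)\}$, so $|T|$ is at most a constant multiple of $\|g\|$. Also $Z=\delta+e(p)\cdot g$, where
\[
e(p)=\bigl(1-p,\,-p,\,\sqrt{p(1-p)},\,-\sqrt{p(1-p)}\bigr)
\]
is a unit vector and is Lipschitz on $[\frac18,\frac78]$. Put $\xi=e(v)\cdot g$. Then $\xi$ is standard normal, and $U=\|g\|^2-\xi^2$ is an independent $\chi_3^2$ variable. By (\ref{L}), for an absolute constant $C>0$,
\[
L\le\frac{\sqrt{2\pi}}\delta\exp\Bigl\{\frac{\delta^2}2+\delta\xi+C(\xi^2+U)\Bigr\}.
\]

Let $y=-\Phi^{-1}(\beta)$, so that $z=\delta+y$. For a constant $M_0$ to be chosen, put $M=Cy^2+C+2M_0$ and
\[
F=\{\delta\xi+C(\xi^2+U)\le\delta y+M\}.
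\]
We have $\delta(\xi-y)+C(\xi^2-y^2)=(\xi-y)\{\delta+C(\xi+y)\}$. For large $\delta$ and $-\delta/(2C)\le\xi\le y+1$, the last factor lies in $[\delta/3,2\delta]$. Thus, for large $\delta$, $F$ contains the disjoint events
\[
\{-\delta/(2C)\le\xi\le y-3CU/\delta\}\quad\text{and}\quad\{y<\xi\le y+M_0/\delta,\ U\le1\}.
\]
Their probabilities are at least $1-\beta-C'/\delta$ and $C''M_0/\delta$, with positive constants $C',C''$ that do not depend on $M_0$. Choose $M_0$ so that $Q(F)\ge1-\beta+1/\delta$.

If a test $\varphi$ has the stated power, then $\EE_Q[\varphi\ind_F]\ge1/\delta$. Its rejection probability at $(0,0)$ is therefore
\[
\EE_Q[\varphi/L]\ge\frac1\delta\cdot\frac\delta{\sqrt{2\pi}}\,e^{-\delta^2/2-\delta y-M}
=\frac{e^{y^2/2-M}}{\sqrt{2\pi}}\,e^{-z^2/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Put $Y=\bar X_2(m)-\mu_2$, $D_a=\bar X_1(a)-\mu_1-Y$, $s_a^2=\sigma_1^2/a+\sigma_2^2/m$ and $Z^{(a)}=D_a/s_a$. For a bounded smooth nondecreasing $f$ with bounded derivatives,
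\begin{equation}\label{tele2}
\EE f(Z^{(N_1)})=\EE f(\xi)+\sum_{a\ge1}\EE\bigl[\ind\{N_1>a\}\{f(Z^{(a+1)})-f(Z^{(a)})\}\bigr],
\end{equation}
and the sum is finite.

The event $\{N_1>a\}$ is determined by $\G$, the first $a$ responses on treatment 1 and the $m$ control responses. The residuals of these two samples, together with $\G$, are independent of $(D_a,Y,X_{1,a+1})$. Averaging over them, we may replace the indicator in (\ref{tele2}) by a function $q_a(D_a,Y)$ with values in $[0,1]$. By (M1), $q_a$ is nondecreasing in its first argument. By (M2), it is nondecreasing in its second.

Both $Z^{(a)}$ and $Z^{(a+1)}$ are standard normal and jointly normal with $(D_a,Y)$. Since $s_{a+1}<s_a$,
\begin{align*}
\Cov(D_a,Z^{(a+1)})&=s_{a+1}<s_a=\Cov(D_a,Z^{(a)}),\\
\Cov(Y,Z^{(a+1)})&=-\frac{\sigma_2^2}{ms_{a+1}}<-\frac{\sigma_2^2}{ms_a}=\Cov(Y,Z^{(a)}).
\end{align*}
We now apply the interpolation argument of Slepian (1962). Move the covariance matrix linearly from that of $(D_a,Y,Z^{(a)})$ to that of $(D_a,Y,Z^{(a+1)})$. Only the two covariances above change. For smooth $q_a$, Gaussian integration by parts shows that the derivative of $\EE[q_af]$ is the sum of these two changes, multiplied by $\EE[(\partial_1q_a)f']$ and $\EE[(\partial_2q_a)f']$, respectively. It is therefore nonpositive.

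Mollification preserves the monotonicity of $q_a$, and $(D_a,Y)$ has a density, so the comparison holds for general $q_a$. Every term of the sum in (\ref{tele2}) is thus at most zero. Letting $f$ decrease to $\ind_{[z,\infty)}$ completes the proof.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bibaut, A. and Kallus, N. (2024). Demystifying inference after adaptive experiments. arXiv:2405.01281.

Davies, R. B. (1977). Hypothesis testing when a nuisance parameter is present only under the alternative. \emph{Biometrika} \textbf{64} 247--254.

Graf, A. C. and Bauer, P. (2011). Maximum inflation of the type 1 error rate when sample size and allocation rate are adapted in a pre-planned interim look. \emph{Stat. Med.} \textbf{30} 1637--1647.

Graf, A. C., Bauer, P., Glimm, E. and Koenig, F. (2014). Maximum type 1 error rate inflation in multiarmed clinical trials with adaptive interim sample size modifications. \emph{Biom. J.} \textbf{56} 614--630.

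Hadad, V., Hirshberg, D. A., Zhan, R., Wager, S. and Athey, S. (2021). Confidence intervals for policy evaluation in adaptive experiments. \emph{Proc. Natl. Acad. Sci. USA} \textbf{118} e2014602118.

Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press, New York.

Holm, S. (1979). A simple sequentially rejective multiple test procedure. \emph{Scand. J. Statist.} \textbf{6} 65--70.

Hu, F. and Rosenberger, W. F. (2006). \emph{The Theory of Response-Adaptive Randomization in Clinical Trials}. Wiley, Hoboken.

Hu, F. and Zhang, L.-X. (2004). Asymptotic properties of doubly adaptive biased coin designs for multitreatment clinical trials. \emph{Ann. Statist.} \textbf{32} 268--301.

Jennison, C. and Turnbull, B. W. (2000). \emph{Group Sequential Methods with Applications to Clinical Trials}. Chapman and Hall, Boca Raton.

Jennison, C. and Turnbull, B. W. (2001). Group sequential tests with outcome-dependent treatment assignment. \emph{Sequential Anal.} \textbf{20} 209--234.

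Kaufmann, E. and Koolen, W. M. (2021). Mixture martingales revisited with applications to sequential tests and confidence intervals. \emph{J. Mach. Learn. Res.} \textbf{22}, paper 246.

Lan, K. K. G. and DeMets, D. L. (1983). Discrete sequential boundaries for clinical trials. \emph{Biometrika} \textbf{70} 659--663.

Liu, W. and Coad, D. S. (2023). Group-sequential response-adaptive designs for multi-armed trials. \emph{Sequential Anal.} \textbf{42} 112--128.

Nie, X., Tian, X., Taylor, J. and Zou, J. (2018). Why adaptively collected data have negative bias and how to correct for it. In \emph{Proc. AISTATS 2018}.

O'Brien, P. C. and Fleming, T. R. (1979). A multiple testing procedure for clinical trials. \emph{Biometrics} \textbf{35} 549--556.

Proschan, M. A. and Hunsberger, S. A. (1995). Designed extension of studies based on conditional power. \emph{Biometrics} \textbf{51} 1315--1324.

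Robbins, H. and Siegmund, D. O. (1974). Sequential tests involving two populations. \emph{J. Amer. Statist. Assoc.} \textbf{69} 132--139.

Robertson, D. S. and Wason, J. M. S. (2019). Familywise error control in multi-armed response-adaptive trials. \emph{Biometrics} \textbf{75} 885--894.

Shin, J., Ramdas, A. and Rinaldo, A. (2019). Are sample means in multi-armed bandits positively or negatively biased? In \emph{Adv. Neural Inf. Process. Syst.} \textbf{32}.

Siegmund, D. (1985). \emph{Sequential Analysis: Tests and Confidence Intervals}. Springer, New York.

Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. \emph{Bell System Tech. J.} \textbf{41} 463--501.

Thompson, W. R. (1933). On the likelihood that one unknown probability exceeds another in view of the evidence of two samples. \emph{Biometrika} \textbf{25} 285--294.

Trippa, L. et al.\ (2012). Bayesian adaptive randomized trial design for patients with recurrent glioblastoma. \emph{J. Clin. Oncol.} \textbf{30} 3258--3263.

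Walsh, J. B. (1981). Optional increasing paths. In \emph{Processus Al\'eatoires \`a Deux Indices. Lecture Notes in Math.} \textbf{863} 172--201. Springer, Berlin.

Woodroofe, M. (1989). Very weak expansions for sequentially designed experiments: Linear models. \emph{Ann. Statist.} \textbf{17} 1087--1102.

Yan, S. and Zhong, H. (2026). Optimism stabilizes Thompson sampling for adaptive inference. arXiv:2602.06014.

Yang, L., Yan, X. and Jiang, D. (2026). Asymptotic theory and sequential testing for adaptive bandits. arXiv:2602.22768.

Zhu, H. and Hu, F. (2010). Sequential monitoring of response-adaptive randomized clinical trials. \emph{Ann. Statist.} \textbf{38} 2218--2241.

\endgroup
\end{document}
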